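\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Question}[equation]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\title{Counting the Terms and Jumps of Cyclotomic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the cyclotomic polynomial $\Phi_n$, with $n$ a product of $k$ distinct primes, has
$\gg_k n^c$ nonzero coefficients, where $c>0$ does not depend on $k$. For every $k\geq2$ the best exponent is
at most $1/2$, and for $k=3$ it equals $1/2$. We answer a question of Bzd\k{e}ga by constructing infinitely
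many ternary cyclotomic polynomials with $O(n^{1/3})$ jumps, which is optimal up to the constant.
We also show that $\Phi_n$ has $n^{1-o(1)}$ nonzero coefficients for almost all squarefree $n$.
\end{abstract}

{\em MSC-2020: 11B83, 11C08, 11N36, 05D40}

\section{Introduction}

The cyclotomic polynomial $\Phi_n(x)=\sum_j a_n(j)x^j$ is the minimal polynomial of a primitive $n$-th root of
unity. This article is about how sparse it can be. We write $\theta(f)$ for the number of nonzero terms of a
Laurent polynomial $f$, and put $\theta_n=\theta(\Phi_n)$. Replacing $n$ by its radical does not change
$\theta_n$, so we assume throughout that $n>1$ is squarefree. We call the number $k$ of its prime factors the
\emph{order} of $n$. Odd integers of order two and three are called \emph{binary} and \emph{ternary}.

The binary case is well understood. A formula of Carlitz \cite{C} gives $\theta_n>n^{1/2}$. Lenstra \cite{L}
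found infinitely many binary $n$ with $\theta_n<n^{8/13+\varepsilon}$, and Bzd\k{e}ga \cite{B1} lowered this
exponent to $1/2+\varepsilon$. See \cite{F} and \cite{SW} for the distribution of such $n$.

Much less is known for three primes, apart from special families such as the one in \cite{AHL}. Gallot and
Moree \cite{GM} showed that neighboring coefficients of a ternary $\Phi_n$ differ by at most one. Let $J_n$ be
the number of \emph{jumps}, that is, of integers $j$ with $a_n(j)=a_n(j-1)+1$. In \cite{B2}, Bzd\k{e}ga
proved that $J_n>n^{1/3}$, deduced that $\theta_n>n^{1/3}$, and raised the following problem.

\begin{Question}\label{q:jumps}
Given $\varepsilon>0$, are there infinitely many ternary $n$ with $J_n<n^{1/3+\varepsilon}$?
\end{Question}

He showed that Schinzel's Hypothesis H implies a positive answer. Camburu, Ciolan, Luca, Moree and Shparlinski
\cite{CCLMS} obtained the exponent $7/8+\varepsilon$ unconditionally. Our first theorem settles the question,
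without the $\varepsilon$, and improves the lower bound for $\theta_n$.

\begin{Theorem}\label{t:ternary}
Let $n=pqr$ range over the ternary integers, where $p<q<r$.
\begin{enumerate}
\item There is a constant $C$ such that $J_n\leq Cn^{1/3}$ for infinitely many $n$.
\item For every $n$ we have $\theta_n\geq\max\{pq,r\}>n^{1/2}$.
\end{enumerate}
\end{Theorem}

The exponent $1/3$ is optimal by Bzd\k{e}ga's inequality. The exponent $1/2$ is optimal too, by the case $k=3$
of the next result.

\begin{Theorem}\label{t:upper}
For every $k\geq2$ there is a constant $C_k$ such that $\theta_n\leq C_kn^{1/2}$ for infinitely many odd $n$
of order $k$.
\end{Theorem}

For a general order, the best lower bound known to us is the classical fact that $\theta_n$ is at least the
largest prime factor of $n$; see Lemma \ref{l:classes}. It gives $\theta_n\geq n^{1/k}$, and the bounds of
Carlitz and Bzd\k{e}ga have this same exponent. This leads to a second problem.

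\begin{Question}\label{q:terms}
Is there a positive exponent which works for all orders?
\end{Question}

Our main result says that there is.

\begin{Theorem}\label{t:main}
There is an absolute constant $c>0$ such that every squarefree $n$ of order $k$ satisfies
$$
\theta_n\geq 2^{-k^22^{k+4}}\,n^c .
$$
In particular, $\theta_n\geq n^{c-o(1)}$ as $n\to\infty$ with $k\leq1.4\log\log n$.
\end{Theorem}

One may hope that $\theta_n\gg n^{1/2}$ for all squarefree $n$. (We recall this question being attributed to
Schinzel, but have no printed source for it.) We do not prove this. Our constant $c$ is very small, and
Theorem \ref{t:main} gives nothing when $2^k$ exceeds $\log n$. For a typical $n$, on the other hand, the same
method gives the correct exponent.

\begin{Theorem}\label{t:typical}
For every $\varepsilon>0$, the number of squarefree $n\leq x$ with $\theta_n<n^{1-\varepsilon}$ is $o(x)$.
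\end{Theorem}

To prove Theorem \ref{t:main}, we gather some of the primes of $n$ into coprime blocks $B_1,\dots,B_s$. Up to
sparse factors, $\Phi_n$ is the series counting representations in the semigroup generated by
$n/B_1,\dots,n/B_s$. Its coefficients are small in the relevant range, while the rational function it defines
is large at many roots of unity. This forces $\Phi_n$ to have many terms, unless certain congruences hold among
the blocks. For special primes these congruences do hold when the blocks are single primes, and that is the
source of the sparse examples above. The main step is to show that random blocks of $49$ primes avoid all of
them, whatever the primes are.

Several ingredients have been used before. For single primes the semigroup is a standard tool in the ternary
case \cite{Ba,B2}. Evaluation at well-chosen points of the unit circle is the usual way of finding large
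coefficients; see \cite{BPV}. The sets in Proposition \ref{p:primes} are a variant of those of Heath-Brown
\cite{HB}, and a similar use of linear forms appears in \cite{GGPY}. Bounded gaps between primes were applied
to cyclotomic heights in \cite{Bo}.

Section \ref{s:prelim} collects the preliminaries and constructs the primes for our examples. Theorem
\ref{t:ternary} is proved in Section \ref{s:ternary}. In Section \ref{s:general} we pass to arbitrary order,
prove Theorem \ref{t:upper}, and bound $\theta_n$ in terms of blocks. The blocks needed for Theorem
\ref{t:main} are constructed in Section \ref{s:blocks}. Section \ref{s:typical} contains the proof of Theorem
\ref{t:typical}.

\section{Residue Classes and Special Primes}\label{s:prelim}

We use the inequality $\theta(fg)\leq\theta(f)\theta(g)$ and the standard identities
\begin{equation}\label{e:basic}
\Phi_n(x)=\prod_{d\mid n}(1-x^{n/d})^{\mu(d)},\qquad
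\Phi_{mp}(x)=\frac{\Phi_m(x^p)}{\Phi_m(x)},
\end{equation}
where $n>1$, and $p$ is a prime not dividing $m\geq1$. The distance from $\alpha$ to the nearest integer is
denoted by $\|\alpha\|$. The following lemma is familiar from the theory of vanishing sums of roots of unity
\cite{L}.

\begin{Lemma}\label{l:classes}
Let $p\nmid m$ be prime, let $\zeta$ be a primitive $m$-th root of unity, and let $f\in\Z[x]$ be divisible by
$\Phi_{mp}$. Let $f_j$ be the sum of the terms of $f$ with exponent congruent to $j$ modulo $p$. Then
$f_j(\zeta)=f(\zeta)/p$ for every $j$. Consequently $\theta_n\geq p$ for every prime $p\mid n$.
\end{Lemma}

\begin{proof}
We have $pf_j(\zeta)=\sum_{\eta^p=1}\eta^{-j}f(\zeta\eta)$, and the terms with $\eta\neq1$ vanish. For
$f=\Phi_{mp}$ we have $f(\zeta)\neq0$, so every $f_j$ is nonzero.
\end{proof}

We need the Maynard--Tao theorem for linear forms.

\begin{Theorem}[\cite{M}; see also \cite{G}]\label{t:MT}
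There is an integer $m$ with the following property. Let $a_1t+b_1,\dots,a_mt+b_m$ be distinct linear forms
with positive integer coefficients, whose product has no fixed prime divisor. Then for infinitely many positive
integers $t$, at least three of the forms are prime.
\end{Theorem}

\begin{Proposition}\label{p:primes}
For every integer $a\geq1$ there are a constant $D$ and infinitely many triples of primes $p<q<r<Dp$ such that
any two members $\ell\neq\ell'$ of a triple satisfy an equation
$$
u\ell-v\ell'=\pm1,\qquad 1\leq u,v\leq D,
$$
in which $a$ divides $u$ or $v$.
\end{Proposition}

\begin{proof}
Call a finite set of positive integers \emph{special} if, for any two of its elements $b<b'$, the quotients
$b/(b'-b)$ and $b'/(b'-b)$ are integers and one of them is divisible by $a$. Suppose $\{b_1,\dots,b_h\}$ is
special, and let $P=a\prod_ib_i\prod_{i<j}|b_i-b_j|$. Then $\{P,P+b_1,\dots,P+b_h\}$ is special. Indeed, the
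pair $P,P+b_i$ has quotients $P/b_i$ and $P/b_i+1$, while the quotients of $P+b_i,P+b_j$ are congruent modulo
$a$ to those of $b_i,b_j$. Thus special sets of every size exist.

Let $\{a_1,\dots,a_m\}$ be special. Theorem \ref{t:MT} applies to the forms $a_it+1$, since their product is
$1$ at $t=0$. Dividing the identity
$$
a_j(a_it+1)-a_i(a_jt+1)=a_j-a_i
$$
by $|a_j-a_i|$ gives the required equations, with $D=\max a_i$.
\end{proof}

\begin{Example}
The set $\{2,3,4\}$ is special for $a=1$. At $t=330$ it gives the primes $661$, $991$, $1321$, and
$3\cdot661-2\cdot991=2\cdot661-1321=4\cdot991-3\cdot1321=1$.
\end{Example}

\section{The Ternary Case}\label{s:ternary}

Let $n=pqr$ be ternary, with $p<q<r$. Put $X=x^{qr}$, $Y=x^{pr}$ and $Z=x^{pq}$. By (\ref{e:basic}),
\begin{equation}\label{e:jump}
(1-x)\Phi_n(x)=\frac{(1-x^n)(1-x^p)(1-x^q)(1-x^r)}{(1-X)(1-Y)(1-Z)} .
\end{equation}
The number $J_n$ is at most the number of terms of this polynomial. Bzd\k{e}ga's conditional examples are
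triples whose mutual inverses are small up to sign, and he estimates their jumps with an exact formula for
$J_n$. The following direct bound is enough for us.

\begin{Lemma}\label{l:jump}
Suppose that any two primes $\ell\neq\ell'$ dividing $n$ satisfy $u\ell-v\ell'=\pm1$ for some
$1\leq u,v\leq D$. Then $\theta((1-x)\Phi_n)\leq16D^3r$.
\end{Lemma}

\begin{proof}
If $uq-vp=\pm1$, then $1-x^r$ equals $(1-Y^v)-(1-X^u)$ up to a sign and a power of $x$. Hence
$$
1-x^r=A\,(1-X)+B\,(1-Y),
$$
where $A$ and $B$ are Laurent polynomials with at most $D$ terms each. In the same way, $1-x^q$ is a
combination of $1-X$ and $1-Z$, and $1-x^p$ is a combination of $1-Y$ and $1-Z$.

Substitute these expressions in (\ref{e:jump}) and expand into eight summands. None of $X,Y,Z$ occurs in all
three expressions, so in each summand at least two factors of the denominator cancel. What remains is a Laurent
polynomial with at most $D^3$ terms, multiplied either by $1-x^n$ or by
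$$
(1-W)\,\frac{1-x^n}{1-W'},\qquad W,W'\in\{X,Y,Z\}.
$$
The last fraction is a polynomial with $p$, $q$ or $r$ terms. So each summand has at most $2D^3r$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ternary}]
Take the triples of Proposition \ref{p:primes} with $a=1$. All but finitely many consist of odd primes, and
$r<Dp<Dn^{1/3}$. Lemma \ref{l:jump} gives $J_n\leq16D^4n^{1/3}$, which proves the first part.

For the second part, Lemma \ref{l:classes} gives $\theta_n\geq r$ and $\theta_{pq}\geq q$. Apply the same
lemma to $f=(1-x)\Phi_{pq}$, with classes modulo $q$ and a primitive $p$-th root of unity $\zeta$. Since
$\Phi_{pq}(\zeta)=q(1-\zeta)/(1-\zeta^q)$, we get
$$
f_j(\zeta)=\frac{(1-\zeta)^2}{1-\zeta^q}.
$$
This number has norm $p$. A monomial $b\zeta^i$ with $b\in\Z$ has norm $b^{p-1}\neq p$. Hence every $f_j$ has
at least two terms, and $\theta((1-x)\Phi_{pq})\geq2q$.

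Now consider the identity
$$
(1-x^{pq})\Phi_n(x)=\bigl(1+\dots+x^{p-1}-x^q-\dots-x^{q+p-1}\bigr)\,\Phi_{pq}(x^r),
$$
and sort the terms by their exponents modulo $r$. A residue class contains at most two of the $2p$ exponents in
the bracket. A class containing one of them contributes $\pm x^j\Phi_{pq}(x^r)$, which has at least $q$ terms.
A class containing two contributes $x^j(1-x^r)\Phi_{pq}(x^r)$, which has at least $2q$ terms. Therefore
$2\theta_n\geq2pq$. Finally, $\max\{pq,r\}>n^{1/2}$ because $pq\neq r$.
\end{proof}

\section{Generalizations}\label{s:general}

We first carry the cancellation argument of Lemma \ref{l:jump} over to higher orders.

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $a$ be the product of the first $k-2$ odd primes. Proposition \ref{p:primes} gives infinitely many pairs of
primes $q,r>2a$, with ratio between $1/D$ and $D$, such that $uq-vr=\pm1$, $1\leq u,v\leq D$ and $a\mid u$.
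Note that $v$ is prime to $a$.

Let $X$ and $Y$ be independent variables. The Laurent polynomial $\Phi_a((X^uY^{-v})^{\pm1})$ vanishes whenever
$X$ and $Y$ are primitive $a$-th roots of unity. Since $\Phi_a$ has simple roots, division with remainder gives
$$
\Phi_a\bigl((X^uY^{-v})^{\pm1}\bigr)=A(X,Y)\,\Phi_a(X)+B(X,Y)\,\Phi_a(Y),
$$
with Laurent polynomials $A$ and $B$ depending only on $a,u,v$ and the sign. Put $X=x^q$ and $Y=x^r$, so that
the left side becomes $\Phi_a(x)$. By (\ref{e:basic}),
$$
\Phi_{aqr}(x)=\frac{\Phi_a(x^{qr})\,\Phi_a(x)}{\Phi_a(x^q)\,\Phi_a(x^r)}
=A(x^q,x^r)\,\Phi_{aq}(x^r)+B(x^q,x^r)\,\Phi_{ar}(x^q).
$$
Only finitely many pairs $A,B$ occur. Hence $\theta_{aqr}\ll_k q+r\ll_k(aqr)^{1/2}$.
\end{proof}

We turn to lower bounds. From now on $n$ has order $k\geq2$, and
$$
M=2^{k+3},\qquad K=M^{k+1}.
$$

\begin{Definition}\label{d:indep}
A \emph{block} is a divisor $B$ of $n$ with $\mu(B)=-1$. Let $B_1,\dots,B_s$ be pairwise coprime blocks, and
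write $B_T=\prod_{i\in T}B_i$. For each $i$, let $H_i$ be a real number which is at least $K$ and at most the
least prime factor of $B_i$. The blocks are \emph{independent with lengths} $H_1,\dots,H_s$ if every set $T$ of
at least two indices contains an $i$ for which
\begin{equation}\label{e:indep}
v\,B_T/B_i\equiv u\pmod{B_i},\qquad 1\leq u\leq K,\quad |v|\leq H_i,
\end{equation}
has no solution in integers $u,v$.
\end{Definition}

\begin{Proposition}\label{p:blocks}
If $n$ has independent blocks with lengths $H_1,\dots,H_s$, then
$$
\theta_n\geq K^{-2^{k+1}}H_1\cdots H_s .
$$
\end{Proposition}

The proof uses a standard estimate for arithmetic progressions modulo one.

\begin{Lemma}\label{l:spread}
Let $N$ be a positive integer, and suppose that $\|m\alpha\|\geq1/N$ for $1\leq m\leq M$. Then for every real
$\rho$, at most $10N/M$ integers $j\in[1,N]$ satisfy $\|\rho+j\alpha\|<1/M$.
\end{Lemma}

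\begin{proof}
By Dirichlet's theorem there are coprime integers $g,h$ with $1\leq h\leq N$ and $|h\alpha-g|<1/N$. The
hypothesis forces $h>M$. As $j$ runs through $h$ consecutive integers, the points $\rho+j\alpha$ lie within
$1/h$ of $h$ equally spaced points modulo one. So at most $2h/M+3\leq5h/M$ of these $j$ satisfy the inequality.
At most $2N/h$ such runs cover $[1,N]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:blocks}]
Consider
$$
G(x)=\prod_{d\mid n,\ \mu(d)=1}(1-x^{n/d})\Big/\prod_{i=1}^s(1-x^{n/B_i}).
$$
By (\ref{e:basic}), this is $\Phi_n$ times at most $2^{k-1}$ binomials. Thus $G$ is a polynomial,
$\theta(G)\leq2^{2^{k-1}}\theta_n$, and $\deg G\leq2^{k-1}n$.

The coefficient of $x^m$ in $\prod_i(1-x^{n/B_i})^{-1}$ counts the lattice points $(z_1,\dots,z_s)$ with
$z_i\geq0$ and $\sum z_in/B_i=m$. This equation determines each $z_i$ modulo $B_i$. So for $m\leq2^{k-1}n$ there
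are at most $(2^{k-1}+1)^s\leq2^{k^2}$ such points. It follows that the coefficients of $G$ are at most
$2^{2^{k-1}+k^2}$ in absolute value, and
\begin{equation}\label{e:up}
|G'(\zeta)|\leq 2^{2^k+k^2+k}\,n\,\theta_n\qquad\text{for }|\zeta|=1 .
\end{equation}

We now look for an $n$-th root of unity $\zeta=\exp(2\pi\sqrt{-1}\,w/n)$ at which $G'$ is large. Let $a$ be the
product of the primes $p\mid n$ with $p\leq M$. Then $aM\leq K$, and $a$ is prime to all the blocks. Put
$N_i=\lceil B_i/H_i\rceil$, and note that
\begin{equation}\label{e:arc}
aN_i/B_i\leq2a/H_i\leq1/2 .
\end{equation}
Choose $w$ modulo $n$ at random, by the following independent choices. We take $w\equiv1\pmod a$. We take
$w\equiv aj_i\pmod{B_i}$, with $j_i$ uniform in $\{1,\dots,N_i\}$. Modulo every other prime factor of $n$, we
take $w$ uniform.

We claim that with positive probability
\begin{equation}\label{e:away}
\|w/d\|\geq1/K\qquad\text{for all }d\mid n\text{ with }d>1\text{ and }\mu(d)=1 .
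\end{equation}
Fix such a $d$. If $d=ff'$, then $w/d$ is congruent modulo one to $w\overline{f'}/f$ plus a function of $w$
modulo $f'$, where $\overline{f'}$ is the inverse of $f'$ modulo $f$. In the first three cases below, we fix all
the random choices but one, so that $w/d$ takes the form $\rho+j\alpha$.

\begin{enumerate}
\item \emph{Some prime $\ell\mid d$ does not divide $aB_1\cdots B_s$.} We vary $w$ modulo $\ell$. Then $\alpha$
has denominator $\ell>M$, and Lemma \ref{l:spread} applies with $N=\ell$.

\item \emph{For some $i$, the number $f=\gcd(d,B_i)$ satisfies $1<f<B_i$.} We vary $j_i$. Then $\alpha$ has
denominator $f$ in lowest terms, and $M<f\leq B_i/H_i\leq N_i$. The lemma applies with $N=N_i$.

\item \emph{We have $d=a'B_T$, with $a'\mid a$ and $|T|\geq2$.} We vary $j_i$, where $i\in T$ is given by
Definition \ref{d:indep}. Then $\alpha=ag/B_i$, where $g$ is the inverse of $a'B_T/B_i$ modulo $B_i$. Suppose
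$\|m\alpha\|<1/N_i$ for some $1\leq m\leq M$. Then $mag\equiv v\pmod{B_i}$ with $|v|\leq H_i$, and hence
$vB_T/B_i\equiv ma/a'\pmod{B_i}$. This solves (\ref{e:indep}), which is impossible. So the lemma applies with
$N=N_i$.

\item \emph{We have $d=a'B_i$, with $a'\mid a$.} Here $a'>1$, because $\mu(d)=1$. Write $w=aj_i+B_iz$. Since
$w\equiv1\pmod{a'}$, the integer $z$ is not divisible by $a'$. By (\ref{e:arc}), the number $w/d$ is within
$1/(2a')$ of $z/a'$. Thus $\|w/d\|\geq1/(2a)$ for every choice of $w$.

\item \emph{We have $d\mid a$.} Then $\|w/d\|=1/d\geq1/a$ for every choice of $w$.
\end{enumerate}

These cases are exhaustive. So (\ref{e:away}) fails with probability at most $2^{k-1}\cdot10/M<1$, which proves
the claim.

Take $w$ satisfying (\ref{e:away}). The factor $1-x^n$ of $G$ has a simple zero at $\zeta$. Every other factor
of the numerator has modulus at least $1/K$ there. By (\ref{e:arc}),
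$0<|1-\zeta^{n/B_i}|\leq4\pi a/H_i\leq K/H_i$. Therefore
$$
|G'(\zeta)|\geq n\,K^{-2^{k-1}-k}H_1\cdots H_s\geq n\,K^{-2^k}H_1\cdots H_s .
$$
Since $2^{2^k+k^2+k}\leq K^{2^k}$, comparison with (\ref{e:up}) finishes the proof.
\end{proof}

\section{Construction of Independent Blocks}\label{s:blocks}

In this section we find independent blocks whose lengths have a large product. Each block will consist of
primes of similar size. We begin by discarding some primes, so that the remaining ones form widely separated
layers. Throughout, $\kappa_0$ is a sufficiently large absolute constant.

For an integer $r$, put $y_r=\exp(2^r)$. The $r$-th \emph{range} is the set
$$
P_r=\{p\mid n:\ p\text{ prime},\ p>K^{20},\ y_r<p\leq y_r^2\}.
$$
If it is nonempty, then $y_r>K^{10}$. Let $k_r=|P_r|$ and $X_r=2^rk_r$. Then
$\log n\leq20k\log K+2\sum_rX_r$.

Call a nonempty range $P_r$ \emph{dominant} if $X_r\geq2^{-|r-r'|/2}X_{r'}$ for all $r'$. Given a nonempty range
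$P_r$, choose $r^*$ to maximize $2^{-|r-r^*|/2}X_{r^*}$. Then $X_r\leq2^{-|r-r^*|/2}X_{r^*}$, and $P_{r^*}$ is
dominant by the triangle inequality. Since $\sum_{h\in\Z}2^{-|h|/2}<6$, the dominant ranges account for at least
one sixth of $\sum X_r$. Any two dominant ranges satisfy
\begin{equation}\label{e:regular}
2^{(r-r')/2}\leq k_{r'}/k_r\leq2^{3(r-r')/2}\qquad(r'<r).
\end{equation}
In particular, for every $\kappa$, the dominant ranges with $k_r<\kappa$ contain at most $4\kappa$ primes in all.

Put $\kappa_j=\kappa_0^{(9/8)^j}$ for $j\geq0$. The $j$-th \emph{layer} consists of the dominant ranges with
$\kappa_j\leq k_r<\kappa_{j+1}$. Thus later layers have smaller primes. We keep only the layers for which $j$
lies in one residue class modulo $20$. We choose this class to maximize the sum $S$ of the numbers $X_r$ over
the ranges that are kept. If $p_{\max}$ is the largest prime factor of $n$, then
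\begin{equation}\label{e:weight}
\log n\leq20k\log K+48\kappa_0\log p_{\max}+240S .
\end{equation}
From now on, all layers and ranges are ones that we have kept. Two layers $j<j'$ satisfy
$\kappa_{j'}\geq\kappa_j^{10}$, because $(9/8)^{20}>10$. Together with (\ref{e:regular}), this gives the
following properties.

\begin{enumerate}
\item[(a)] Layer $j$ contains at most $4\kappa_j^{9/8}$ primes. The earlier layers together contain at most
$\kappa_j^{1/4}$ primes.
\item[(b)] If $P_r$ and $P_{r'}$ are in layer $j$, then $2^{|r-r'|}\leq\kappa_j^{1/4}$. In particular, this layer
has at most $\log\kappa_j$ ranges.
\item[(c)] If $P_r$ is in layer $j$ and $P_{r'}$ is in a later layer $j'$, then
$2^{r-r'}\geq(k_{r'}/k_r)^{2/3}\geq\kappa_{j'}^{1/2}$.
\end{enumerate}

Order the primes of each range uniformly at random, independently for different ranges. Cut the list for $P_r$
into $\lfloor k_r/49\rfloor$ consecutive strings of $49$ primes, ignoring the remainder. The products of these
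strings are our blocks $B_i$. An index $i$ refers to the position of a string, so its range and layer are not
random. To a block from $P_r$ we assign the length $H_i=y_r^{1/10}>K$. Then
\begin{equation}\label{e:lengths}
\log(H_1\cdots H_s)\geq S/1000 .
\end{equation}

\begin{Definition}
Let $B$ be a product of primes from $P_r$. An integer $z$ is \emph{small modulo} $B$ if $vz\equiv u\pmod B$ for
some integers $u,v$ with $0<|u|,|v|\leq y_r^{1/5}$.

A \emph{test} in layer $j$ is a pair $(U,V)$, where $U$ is a set of at least two indices from layer $j$, and $V$
is a set of indices from earlier layers. If $|U|<\kappa_j^{1/4}$, we require $V$ to be empty. The test
\emph{fails} if $B_{U\cup V}/B_i$ is small modulo $B_i$ for every $i\in U$.
\end{Definition}

\begin{Lemma}\label{l:tests}
If no test fails, then the blocks are independent.
\end{Lemma}

\begin{proof}
Suppose that $|T|\geq2$ and that (\ref{e:indep}) has a solution for every $i\in T$. Call layer $j$ \emph{heavy}
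if it contains at least $\kappa_j^{1/4}$ indices of $T$. Let $j$ be the last heavy layer, if there is one.
Otherwise let $j$ be the first layer that meets $T$. Let $U$ and $V$ be the parts of $T$ in layer $j$ and in the
earlier layers, and put $Z=B_T/B_{U\cup V}$.

No later layer is heavy. So by (c), for every range $P_r$ of layer $j$,
$$
\log Z\leq\sum_{j'>j}\kappa_{j'}^{1/4}\cdot98\cdot2^r\kappa_{j'}^{-1/2}\leq2^r/10 .
$$
Let $i\in U$ belong to $P_r$. Then (\ref{e:indep}) reads $(vZ)B_{U\cup V}/B_i\equiv u\pmod{B_i}$, where $u$ and
$|vZ|$ are at most $y_r^{1/5}$. Also $v\neq0$, since $0<u<B_i$.

If $|U|\geq2$, this shows that $(U,V)$ is a test which fails. If $|U|=1$, then layer $j$ is not heavy, so $V$ is
empty and $Z>1$. The congruence becomes $vZ\equiv u\pmod{B_i}$, and the size of $B_i$ forces $vZ=u$. This is
impossible, because $Z>K\geq u$.
\end{proof}

It remains to bound the probability that a test fails. Short and long tests need different arguments.

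\begin{Lemma}\label{l:short}
A test in layer $j$ with $|U|=t<\kappa_j^{1/4}$ fails with probability at most $\kappa_j^{-3t}$.
\end{Lemma}

\begin{proof}
Write $\kappa=\kappa_j$. Draw each of the $49t$ primes of the blocks in $U$ independently and uniformly from its
range. They are distinct with probability at least $1-(49t)^2/\kappa\geq1/2$, and conditioning on this event
gives the original distribution. Let $E$ be the event that the primes are distinct and the test fails. The
probability we want is at most $2\Pr(E)$.

Split $U$ into $U_0$ and $U_1$, each of size at least $t/3$, so that the range numbers $r$ in $U_0$ are at least
as large as those in $U_1$. Draw the primes for $U_0$ a second time, independently. Let $E'$ be the event $E$
with the second draw in place of the first, and let $R$ and $R'$ be the two values of $B_{U_0}$. By the
Cauchy--Schwarz inequality, $\Pr(E)^2\leq\Pr(E\cap E')$.

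If $R=R'$, then every prime of the second draw occurs in the first. This has probability at most
$(49t/\kappa)^{49|U_0|}\leq\kappa^{-32t/5}$.

Now fix squarefree values $R\neq R'$. Let $i\in U_1$ belong to $P_r$, and write $y=y_r$. If $E$ and $E'$ both
occur, then $B_i$ is prime to $RR'$, and comparing the two congruences modulo $B_i$ gives
\begin{equation}\label{e:ratio}
vR\equiv uR'\pmod{B_i}\qquad\text{for some }0<|u|,|v|\leq y^{2/5}.
\end{equation}
We may take $u$ and $v$ coprime, with $v>0$. Let $p$ be the first prime of $B_i$. Two such pairs which satisfy
the congruence modulo $p$ have $p\mid uv'-u'v$. Since $2y^{4/5}<p$, they coincide. Thus $p$ determines $u$ and
$v$, and the other $48$ primes of $B_i$ must divide $vR-uR'$.

This integer is nonzero, because some prime larger than $y$ divides exactly one of $R$ and $R'$. By (b),
$$
\log|vR-uR'|\leq100\,t\kappa^{1/4}\log y\leq100\,\kappa^{1/2}\log y ,
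$$
so it has at most $100\kappa^{1/2}$ prime factors in $P_r$. Hence the probability that $B_i$ is prime to $RR'$
and satisfies (\ref{e:ratio}) is at most $(100\kappa^{-1/2})^{48}\leq\kappa^{-96/5}$. These events are
independent for $i\in U_1$, so they all occur with probability at most $\kappa^{-32t/5}$.

Altogether $\Pr(E)^2\leq2\kappa^{-32t/5}$, and therefore $2\Pr(E)\leq\kappa^{-3t}$.
\end{proof}

\begin{Lemma}\label{l:long}
A test in layer $j$ with $|U|=t\geq\kappa_j^{1/4}$ fails with probability at most $\kappa_j^{-3t}$.
\end{Lemma}

\begin{proof}
Write $\kappa=\kappa_j$, and let $t_r$ be the number of indices of $U$ in $P_r$. Condition on the earlier layers
and on the set of primes that $U$ occupies in each range. This fixes $W=B_{U\cup V}$. The $49t_r$ primes from
$P_r$ are still in uniformly random order, independently for different $r$.

Let $AQ$ and $AQ'$ each be a product of $49$ distinct primes among these, where $A$ has $33$ prime factors.
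Suppose that $W/(AQ)$ is small modulo $AQ$, and that $W/(AQ')$ is small modulo $AQ'$. Then
$$
vW/A\equiv uQ,\qquad v'W/A\equiv u'Q'\pmod A,
$$
where $u,v,u',v'$ are nonzero and at most $y_r^{1/5}$ in absolute value. Hence $A$ divides $uv'Q-u'vQ'$. But
$$
|uv'Q-u'vQ'|\leq2y_r^{32+2/5}<y_r^{33}<A .
$$
So $uv'Q=u'vQ'$, and comparing the prime factors larger than $y_r$ gives $Q=Q'$.

Thus, when the test fails, the first $33$ primes of each block in $U$ determine the set of its last $16$. For a
range with $t_r>0$, the proportion of orderings compatible with failure is therefore at most
$$
\frac{\bigl((49t_r)^{33}\,16!\bigr)^{t_r}}{(49t_r)!}\leq\Bigl(\frac{8}{t_r}\Bigr)^{16t_r},
$$
where we used $m!\geq(m/e)^m$. By (b) and convexity, $\prod_rt_r^{t_r}\geq(t/\log\kappa)^t$. So the test fails
with probability at most $(8\kappa^{-1/4}\log\kappa)^{16t}\leq\kappa^{-3t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
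For $k=1$ we have $\theta_n=n$, so let $k\geq2$. By (a), the number of tests in layer $j$ with $|U|=t$ is at most
$(4\kappa_j^{9/8})^t\,2^t\leq\kappa_j^{2t}$. Here the factor $2^t$ bounds the choices of $V$, which is empty
unless $t\geq\kappa_j^{1/4}$. By Lemmas \ref{l:short} and \ref{l:long}, the probability that some test fails is
at most
$$
\sum_{j\geq0}\sum_{t\geq2}\kappa_j^{-t}<1 .
$$
So by Lemma \ref{l:tests}, some choice of the orderings gives independent blocks. Proposition \ref{p:blocks} and
(\ref{e:lengths}) then give $S\leq1000(\log\theta_n+2^{k+1}\log K)$. This also holds when there are no blocks,
since then $S=0$. By Lemma \ref{l:classes}, $p_{\max}\leq\theta_n$.

Substitute both bounds in (\ref{e:weight}), and put $c=1/(48\kappa_0+240000)$. We obtain
$$
c\log n\leq\log\theta_n+2^{k+2}\log K .
$$
Since $K=2^{(k+1)(k+3)}\leq2^{4k^2}$, the first assertion follows. The second follows from it because
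$1.4\log2<1$.
\end{proof}

\section{Typical Cyclotomic Polynomials}\label{s:typical}

For most $n$, the large prime factors are themselves independent blocks of almost full length.

\begin{proof}[Proof of Theorem \ref{t:typical}]
Fix a small $\delta>0$. By the Hardy--Ramanujan theorem \cite{HR}, all but $o(x)$ integers $n\leq x$ have
$(1+o(1))\log\log x$ distinct prime factors. We may therefore assume that $2\leq k\leq1.4\log\log x$, and also
that $n\geq x^{1/2}$. Let $K_x$ be the largest value of $K$ for such $k$. Then $K_x$ and $K^{2^{k+1}}$ are both
$x^{o(1)}$.

Take as blocks the primes $p\mid n$ with $p>x^\delta$, and give $p$ the length $px^{-\delta^2}$. There are at
most $1/\delta$ blocks, and their lengths exceed $K$ when $x$ is large. If they are not independent, then $n$ has
prime factors $x^\delta<p_1<\dots<p_t$, with $2\leq t\leq1/\delta$, such that
$$
v\,p_2\cdots p_t\equiv u\pmod{p_1},\qquad1\leq u\leq K_x,\quad0<|v|\leq p_1x^{-\delta^2}.
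$$
Once the other primes are fixed, this confines $p_2$ to at most $2K_xp_1x^{-\delta^2}$ residue classes modulo
$p_1$. Since $p_1<p_2\leq x$, each class contributes at most $(1+\log x)/p_1$ to the sum of $1/p_2$. At most
$x/(p_1\cdots p_t)$ integers $n\leq x$ are divisible by $p_1\cdots p_t$. Hence the number of exceptional $n$ is
at most
$$
\sum_{2\leq t\leq1/\delta}2K_x\,x^{1-\delta^2}(1+\log x)^t=o(x).
$$

Let $n_0$ be the product of the primes $p\mid n$ with $p\leq x^\delta$. By Mertens' estimate,
$$
\sum_{n\leq x}\log n_0\leq x\sum_{p\leq x^\delta}\frac{\log p}{p}=(\delta+o(1))\,x\log x .
$$
So $n_0\leq x^{\sqrt\delta}$ with at most $(\sqrt\delta+o(1))x$ exceptions. For the remaining $n$, Proposition
\ref{p:blocks} gives
$$
\theta_n\geq n\,x^{-\sqrt\delta-\delta-o(1)}\geq n^{1-\varepsilon},
$$
provided that $\delta$ is small in terms of $\varepsilon$. The squarefree $n$ with $\theta_n<n^{1-\varepsilon}$
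thus have upper density at most $\sqrt\delta$. Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
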